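\documentclass{article}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\title{An elementary way to decide tightness of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected simplicial complex is tight if the homology of each induced
subcomplex injects into that of the whole complex. Although this amounts to
exponentially many conditions, Bagchi, Burton, Datta, Singh and Spreer showed
that tightness of combinatorial $3$-manifolds can be decided in polynomial
time. The existing proofs rest on a classification of triangulated $2$-spheres
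with restricted induced cycles and on averaged Morse inequalities.

We give a short, self-contained proof which needs neither. Its key step is that
a chordless cycle of length at least four in a vertex link would force an edge
of an induced surface to lie in four triangles of that surface. The resulting
algorithm is linear in the number of tetrahedra.
\end{abstract}

\bigskip
\noindent
{\bf Subject classification}: computational topology; combinatorial algorithms

\section{Introduction}

Cutting a convex body with a half space never creates new homology. {\em
Tightness} asks the same of a space with non-trivial topology. In the
combinatorial theory developed by K\"uhnel \cite{Kuehnel}, the space is a
simplicial complex and the pieces cut off are its induced subcomplexes. Tight
triangulations of manifolds attract attention because they are expected to be
as small as their topology allows \cite{KuehnelLutz}. Recognising one from the
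definition, however, means inspecting $2^n$ subcomplexes, where $n$ is the
number of vertices.

\medskip
Bagchi, Burton, Datta, Singh and Spreer \cite{BBDSS} found a polynomial time
procedure for $3$-manifolds, whose cost is dominated by computing the first
Betti number. It builds on work of Bagchi, Datta and Spreer \cite{BDS16}, who
showed that an induced cycle in a vertex link of a tight complex spans a closed
surface together with that vertex. The length of such a cycle is therefore not
$1$ modulo $3$. They went on to prove that every $2$-sphere obeying this
restriction is a connected sum of boundaries of tetrahedra and icosahedra, and
to evaluate a certain average of Betti numbers, $\sigma_0$, on these sums. The
averaged Morse inequalities of Bagchi and Datta \cite{BD14} then reduce
tightness to a numerical test.

Later, Bagchi, Datta and Spreer \cite{BDS17} took the same classification as
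their starting point and ruled out the icosahedra, by finding a subdivided
$K_{3,3}$ in a second vertex link. Combining this with \cite{BD13}, they proved
that a closed $3$-manifold is $\F$-tight exactly when it is $\F$-orientable,
$2$-neighbourly and stacked, or equivalently, when it is $\F$-orientable and
$(n-4)(n-5)=20\beta_1$. This simplifies the algorithm, but its justification
still passes through the classification.

\medskip
In this article we give a direct proof of the main theorem of \cite{BBDSS}
(Theorem~1 there), in the following form.

\begin{theorem}
	\label{thm:main}
	Tightness of a combinatorial $3$-manifold $M$ with $n$ vertices and $t$
	tetrahedra can be decided in time $O(t)$, and hence in time $O(n^2)$. The
	same holds for tightness with respect to any prescribed field. In
	particular, the cost is dominated by that of computing $\beta_1(M,\F_2)$.
\end{theorem}

The algorithm checks the following local version of the characterisation in
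\cite{BDS17}.

\begin{theorem}
	\label{thm:criterion}
	A combinatorial $3$-manifold $M$ is tight with respect to a field $\F$ if
	and only if
	\begin{enumerate}[(i)]
		\item $M$ is $2$-neighbourly,
		\item $M$ is $\F$-orientable, and
		\item every chordless cycle in the graph of a vertex link is the
		boundary of a triangle of $M$.
	\end{enumerate}
\end{theorem}

The difficulty lies in the necessity of (iii), which we prove in
Section~\ref{sec:links}. From \cite{BDS16} we keep, and reprove, the first
step: chordless cycles span surfaces. The new idea is to compare three of these
surfaces along one common edge. This replaces both the classification of
$2$-spheres and the exclusion of the icosahedron. In
Section~\ref{sec:algorithm} we describe the algorithm and check the sufficiency
of (i)--(iii) directly on chains, so that $\sigma$-vectors, Morse inequalities
and the theory of stacked manifolds are not needed either. The fixed parameter
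algorithms of \cite{BBDSS} for higher dimensions are not treated here.

\section{Preliminaries}

\subsection{Combinatorial manifolds}

As in \cite{BBDSS}, a {\em combinatorial $3$-manifold} is a finite simplicial
complex $M$ in which the link $\lk(x)$ of each vertex $x$ is a triangulated
$2$-sphere. We write $V$ for the vertex set of $M$, and $M[W]$ for the
subcomplex induced by $W\subseteq V$. If any two vertices span an edge, $M$ is
{\em $2$-neighbourly}.

The graph of $\lk(x)$ is denoted by $G_x$. Thus $ab$ is an edge of $G_x$
precisely when $xab$ is a triangle of $M$. In this case we also call $x$ an
{\em apex} of $ab$.

Chains have coefficients in a field $\F$. We say that $M$ is {\em
$\F$-orientable} if its tetrahedra can be oriented so that their sum $[M]$ is a
cycle. This is automatic in characteristic two, and is ordinary orientability
otherwise. For connected $M$ it is equivalent to the existence of a non-zero
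$3$-cycle.

Given a vertex $x$, every $2$- or $3$-chain of $M$ has a unique expression
$x*e+c'$, where $x*e$ is the cone over a chain $e$ of $\lk(x)$, and $c'$ avoids
$x$. Its boundary is
\begin{equation}
	\label{eq:cone}
	\partial(x*e+c') = (e+\partial c') - x*\partial e .
\end{equation}
In particular, a $1$- or $2$-cycle $z$ of $\lk(x)$ is the boundary of $x*z$.

\subsection{Tightness}

\begin{definition}[Tightness \cite{BD14,Kuehnel}]
	We call $M$ {\em $k$-tight} with respect to $\F$ if
	$H_k(M[W],\F)\to H_k(M,\F)$ is injective for every $W\subseteq V$; that is,
	if every $k$-cycle of $M[W]$ which bounds in $M$ already bounds in $M[W]$.
	It is {\em $\F$-tight} if it is connected and $k$-tight for all $k$, and
	{\em tight} if it is $\F$-tight for some field $\F$.
\end{definition}

Being connected and $0$-tight means that all non-empty induced subcomplexes are
connected, which is the same as being $2$-neighbourly.

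\subsection{Chordal graphs}

A cycle in a graph is {\em chordless} if it is an induced subgraph; this
includes all cycles of length three. A {\em hole} is a chordless cycle of
length at least four, and a graph without holes is {\em chordal}. The following
standard algorithm serves only to make our running time linear (see
Remark~\ref{rem:naive}).

\begin{theorem}[Rose, Tarjan, Lueker \cite{RTL}]
	\label{thm:rtl}
	In time linear in the number of vertices and edges, one can test whether a
	graph is chordal and, if it is, order its vertices so that the later
	neighbours of each vertex are pairwise adjacent.
\end{theorem}

\section{Chordless cycles in vertex links of tight $3$-manifolds}
\label{sec:links}

Throughout this section, $M$ is an $\F$-tight combinatorial $3$-manifold and
$x$ is one of its vertices. The first lemma says that a chordless cycle of
$G_x$, together with $x$, spans a closed surface in the $2$-skeleton of $M$. It
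is essentially \cite[Theorem~3.5]{BDS16}, and our proof is a chain level
version of the symmetry argument given there.

\begin{lemma}[cf.\ Bagchi, Datta, Spreer \cite{BDS16}]
	\label{lem:exchange}
	Let $a,y,b$ be consecutive vertices of a chordless cycle $C$ in $G_x$, and
	let $W=V(C)\setminus\{y\}$. Then $W\cup\{x\}$ induces a cycle in $G_y$, on
	which $a,x,b$ are consecutive.
\end{lemma}

\begin{proof}
	Let $\{a,b\}\subseteq U\subseteq W$. We claim that $G_x[U]$ contains an
	$a$--$b$ path if and only if $G_y[U]$ does. Such a path in $G_x[U]$,
	together with the edges $by$ and $ya$, gives a $1$-cycle $z$ of $G_x$. This
	cycle bounds $x*z$ in $M$, so by tightness it bounds in $M[U\cup\{y\}]$.
	Write $z=\partial(y*e+c')$, where $e$ is a $1$-chain of $G_y[U]$ and $c'$
	avoids $y$. Comparing the terms containing $y$ by means of \eqref{eq:cone}
	gives $\partial e=b-a$, so $a$ and $b$ lie in one component of $G_y[U]$.
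	Since we only used that $xya$ and $xyb$ are triangles, the converse follows
	by exchanging $x$ and $y$.

	A vertex set induces an $a$--$b$ path exactly when it is minimal among the
	sets whose induced subgraph contains an $a$--$b$ path. As $G_x[W]$ is an
	$a$--$b$ path, the claim shows that $G_y[W]$ is one too. Finally, the
	neighbours of $x$ in $G_y$ are the neighbours of $y$ in $G_x$, both being
	the apexes of $xy$. Those in $W$ are precisely $a$ and $b$.
\end{proof}

Parts (a) and (c) of the next statement also appear in
\cite[Corollaries~2.2 and~2.3]{BDS17}.

\begin{corollary}
	\label{cor:apex}
	\leavevmode
	\begin{enumerate}[(a)]
		\item Every cycle of length three in $G_x$ bounds a triangle of $M$.
		\item If $a,b$ are non-adjacent vertices of a hole $C$ in $G_x$, then
		$C$ contains exactly two apexes of $ab$, and neither is a common
		neighbour of $a$ and $b$ on $C$.
		\item $G_x$ has no hole of length four.
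	\end{enumerate}
\end{corollary}

\begin{proof}
	In Lemma~\ref{lem:exchange}, the cycle in $G_y$ is chordless, has the same
	length as $C$, and passes through $a,x,b$ consecutively. Hence $ab$ is an
	edge of $G_y$, that is, $y$ is an apex of $ab$, if and only if $C$ has
	length three. This proves (a) and the second assertion of (b).

	For the first assertion of (b), apply the lemma with $a$ as the middle
	vertex. The set $(V(C)\setminus\{a\})\cup\{x\}$ induces a cycle in $G_a$,
	so it contains exactly two neighbours of $b$ in $G_a$, that is, two apexes
	of $ab$. Neither is $x$, because $ab$ is not an edge of $G_x$.

	Part (c) follows by applying (b) to opposite vertices of a hole of length
	four: both remaining vertices are common neighbours.
\end{proof}

We now come to the main step, where we use that $\lk(x)$ is a sphere.

\begin{theorem}
	\label{thm:chordal}
	The graph $G_x$ has no hole.
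\end{theorem}

\begin{proof}
	All paths, holes and adjacencies in this proof refer to $G_x$. A hole $C$
	cuts the sphere $\lk(x)$ into two discs. Call their sets of interior
	vertices the two {\em sides} of $C$; no edge joins one side to the other.
	Let $v^-,v,v^+$ be consecutive on $C$. The link of $v$ in either disc is a
	$v^-$--$v^+$ path, whose inner vertices avoid $C$ since $C$ has no chord.
	Passing to a shortest $v^-$--$v^+$ path on these vertices, we obtain for
	either side a {\em detour around $v$}: an induced $v^-$--$v^+$ path whose
	inner vertices lie on that side and are adjacent to $v$. It has at least
	one inner vertex, as $v^-$ and $v^+$ are not adjacent.

	Suppose that there is a hole, and let $w$ be one of its vertices. Two
	detours around $w$, one on each side, together form a hole $D$ all of whose
	vertices are adjacent to $w$. Choose consecutive vertices $a,u,b$ of $D$.
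	Let $Q$ be the $a$--$b$ path $D-u$, and let $P$ be a detour around $u$ on
	the side of $D$ not containing $w$ (see Figure~\ref{fig:holes}). Then each
	of the following three cycles through $a$ and $b$ is a hole.
	\begin{itemize}
		\item The path $Q$ closed up through $u$. This is $D$.
		\item The path $P$ closed up through $w$. Indeed, $D$ separates $w$
		from the inner vertices of $P$.
		\item The cycle $P\cup Q$. Both paths are induced, so a chord would
		join an inner vertex $p$ of $P$ to an inner vertex $q$ of $Q$. By the
		previous two items, $uq$ and $wp$ are not edges. Hence $u,p,q,w$ would
		form a hole of length four, contrary to Corollary~\ref{cor:apex}(c).
	\end{itemize}
	Now apply Corollary~\ref{cor:apex}(b) to $a$ and $b$. The first hole shows
	that two inner vertices of $Q$ are apexes of $ab$, and the second shows the
	same for $P$. So the third hole contains four apexes of $ab$ instead of
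	two, a contradiction.
\end{proof}

\begin{figure}
	\begin{center}
	\begin{tikzpicture}[scale=0.95]
		\coordinate (a) at (0,1.6);     \coordinate (b) at (0,-1.6);
		\coordinate (u) at (-0.9,0);    \coordinate (w) at (0.9,0);
		\coordinate (p1) at (-2,1.2);   \coordinate (q1) at (2,1.2);
		\coordinate (p2) at (-2.8,0);   \coordinate (q2) at (2.8,0);
		\coordinate (p3) at (-2,-1.2);  \coordinate (q3) at (2,-1.2);
		\foreach \s in {p1,p2,p3,w} {\draw[gray] (u) -- (\s);}
		\foreach \s in {q1,q2,q3,a,b} {\draw[gray] (w) -- (\s);}
		\draw[very thick] (a) -- (q1) -- (q2) -- (q3) -- (b) -- (u) -- cycle;
		\draw[very thick,dashed] (a) -- (p1) -- (p2) -- (p3) -- (b);
		\foreach \s in {a,b,u,w,p1,p2,p3,q1,q2,q3} {\fill (\s) circle (2.2pt);}
		\node[above] at (a) {$a$};   \node[below] at (b) {$b$};
		\node at (-0.52,0.2) {$u$};  \node at (0.5,0.2) {$w$};
		\node at (-2.85,0.8) {$P$};  \node at (2.85,0.8) {$Q$};
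	\end{tikzpicture}
	\end{center}
	\caption{The hole $D$ (bold) around $w$, and the detour $P$ (dashed) around
	$u$, in the link of $x$. Each of $P$ and $Q$ carries two apexes of $ab$.
	\label{fig:holes}}
\end{figure}

\begin{remark}
	By Kalai \cite[Theorem~8.5]{Kalai}, a triangulated $2$-sphere has a chordal
	graph exactly when it is stacked. Theorem~\ref{thm:chordal} thus recovers
	the description of the vertex links in \cite{BDS17}. Chordality of links
	was used earlier by Datta and Murai \cite{DM}, for tight manifolds of
	dimension $d\geq4$ with $\beta_i=0$ for $1<i<d-1$. We rely on none of these
	results.
\end{remark}

\section{A linear time procedure to decide tightness}
\label{sec:algorithm}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:criterion}. The
input is the list of the $t$ tetrahedra of a combinatorial $3$-manifold $M$ on
the vertices $1,\dots,n$, possibly together with the characteristic of a field
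$\F$. The algorithm runs the following tests in order, and accepts if and only
if none of them fails.

\begin{enumerate}
	\item Check that any two vertices span an edge.
	\item Check that every graph $G_x$ is chordal.
	\item Check that every cycle of length three in every $G_x$ bounds a
	triangle of $M$.
	\item If a field of characteristic other than two is prescribed, check that
	$M$ is orientable.
\end{enumerate}

\subsection{Correctness of the algorithm}

For a prescribed field, these tests are exactly conditions (i)--(iii) of
Theorem~\ref{thm:criterion}. Only (ii) depends on the field, and it always
holds over $\F_2$. So the theorem also shows that the first three tests decide
whether $M$ is tight for some field.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
	Let $M$ be $\F$-tight. Then (i) holds by $0$-tightness, and (iii) is
	Theorem~\ref{thm:chordal} together with Corollary~\ref{cor:apex}(a). For
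	(ii), take a vertex $x$ and a non-zero $2$-cycle $z$ of the sphere
	$\lk(x)$. It bounds $x*z$, so by tightness it also bounds a chain $c'$ of
	$M[V\setminus\{x\}]$. Then $x*z-c'$ is a non-zero $3$-cycle.

	\medskip
	Conversely, assume (i)--(iii). By (i), $M$ is connected and $0$-tight. It
	is $k$-tight for $k\geq3$ because it has no faces of dimension above three.
	Two cases remain.

	\medskip
	{\bf Case $k=1$}: Since vertices can be added one at a time, it suffices to
	show that a $1$-cycle $z$ of $M[W]$ which bounds in $M[W\cup\{x\}]$,
	$x\notin W$, bounds in $M[W]$. Write $z=\partial(x*e+c')$ with $e$ in
	$G_x[W]$ and $c'$ in $M[W]$. As $z$ avoids $x$, formula \eqref{eq:cone}
	gives $\partial e=0$ and $z=e+\partial c'$. Decomposing $e$ into simple
	cycles and splitting these along chords, we express $e$ as a linear
	combination of chordless cycles of $G_x[W]$. By (iii), each of them bounds
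	a triangle of $M$, which lies in $M[W]$. Hence $z$ bounds in $M[W]$.

	\medskip
	{\bf Case $k=2$}: This is the usual duality argument, written out on
	chains. Let $W\neq V$, and let $c$ be a $3$-chain with $\partial c$ in
	$M[W]$. By (ii), orient the tetrahedra so that their sum $[M]$ is a cycle.
	Let $v\notin W$. A triangle containing $v$ does not occur in $\partial c$,
	so its two tetrahedra have equal coefficients in $c$. Since $\lk(v)$ is a
	connected surface, all tetrahedra containing $v$ have the same coefficient
	$\lambda$. By (i), any two vertices lie in a common tetrahedron, so
	$\lambda$ does not depend on $v\notin W$. Thus $c-\lambda[M]$ is a chain of
	$M[W]$, and its boundary is $\partial c$.
\end{proof}

\subsection{Running time}

We work in the usual RAM model. We have $n\leq 4t$, and also $t=O(n^2)$,
because each vertex link has at most $2n-6$ triangles. In particular, radix
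sort orders $O(t)$ pairs or triples of vertices in time $O(t)$.

\begin{itemize}
	\item Sorting the faces of the tetrahedra yields the edges and triangles of
	$M$, along with the two tetrahedra at each triangle. Test~1 compares the
	number of edges with $\binom n2$.

	\item An edge of $M$ contributes a vertex to two of the graphs $G_x$, and a
	triangle contributes an edge to three of them. So these graphs have total
	size $O(t)$ and can be built in time $O(t)$. By Theorem~\ref{thm:rtl},
	Test~2 takes time $O(t)$.

	\item In the ordering of $G_x$ supplied by Theorem~\ref{thm:rtl}, a vertex
	has at most three later neighbours, since a planar graph contains no $K_5$.
	Each cycle of length three consists of a vertex and two of its later
	neighbours. We can therefore list all such cycles in all links in time
	$O(t)$. For Test~3, we sort this list and compare it with the sorted list
	of triangles of $M$.

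	\item For Test~4, we orient one tetrahedron, propagate the orientation
	across triangles, and check for a conflict. This takes time $O(t)$.
\end{itemize}

The total is $O(t)$. Up to a constant factor, this is the time needed just to
write down the $6t$ non-zero entries of the boundary matrix $\partial_2$, from
which $\beta_1(M,\F_2)$ is computed. This completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{remark}
	\label{rem:naive}
	A polynomial bound does not require Theorem~\ref{thm:rtl}. An induced path
	$a,w,b$ extends to a hole if and only if $a$ and $b$ remain connected after
	deleting $w$ and all its other neighbours. Running through all triples of
	vertices in all links therefore carries out Tests~2 and~3 in time $O(n^5)$.
	This is already below the $O(n^6)$ allowed for the homology computation in
	\cite{BBDSS}.
\end{remark}

\end{document}
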